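\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cf}{C_{n,r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title[The counterexample to Durfee's conjecture]{Short proofs of the counterexample to Durfee's conjecture and of the corrected bound for cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerner and N\'emethi showed that Durfee's bound $\mu\ge 6p_g$, and its
$n$-dimensional version $\mu\ge(n+1)!\,p_g$, fail for complete intersection
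singularities in every codimension $r\ge2$. Along cones of growing degree the
ratio $\mu/p_g$ tends to a smaller constant $\cf$. We prove this from the
definitions, with one exact sequence and one count of monomials. We also give a
short proof that $\mu>\cf\,p_g$ for all singular homogeneous complete
intersections of dimension $n\ge3$. It uses only P\'olya's urn and classical
inequalities between means.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(X,0)\subset(\C^N,0)$ is an isolated complete intersection
singularity (ICIS) of dimension $n$ and codimension $r=N-n$. We compare two of
its invariants, recalled in \S\ref{Sec.Background}:
\begin{itemize}
\item the Milnor number $\mu$, which comes from the topology of a smoothing;
\item the singularity (geometric) genus $p_g$, which comes from a resolution.
\end{itemize}
For surfaces Durfee \cite{Durfee} proposed two inequalities:
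\begin{itemize}
\item the \emph{strong} one, $\mu\ge6p_g$;
\item the \emph{weak} one, that the Milnor fiber has non-positive signature.
\end{itemize}
The weak inequality can fail outside complete intersections \cite{Wahl}. It was
proved for hypersurfaces in \cite{KoN} and for every ICIS in \cite{Enokizono}.
The strong inequality and its analogue $\mu\ge(n+1)!\,p_g$ have been studied
mostly for hypersurfaces:

\smallskip
\cite{XY} treats quasi-homogeneous surfaces;

\cite{YZ} treats weighted homogeneous germs of any dimension $n\ge2$;

the preprint \cite{LYZ} treats all isolated hypersurface germs with $n\ge3$.
\smallskip

\noindent
Other work of 2026 is cited in \cite[\S1.2]{LYZ}, including a preprint of Tang
on complete intersections which we have not seen.

In higher codimension the strong inequality is false. Let $\stir{N}{r}$ be the
number of partitions of an $N$-element set into $r$ non-empty blocks, and put
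\[
\cf:=\binom{N-1}{n}\frac{N!}{r!\,\stir{N}{r}},\qquad N=n+r .
\]
The main result of Kerner and N\'emethi in \cite{KN1} is the following.

\begin{ThmA}
Fix $n\ge2$ and $r\ge1$. For an $n$-dimensional ICIS defined by $r$ forms of
degree $p$,
\[
\mu/p_g=\cf+O(1/p)\qquad(p\to\infty).
\]
One has $C_{n,1}=(n+1)!$, and $\cf<(n+1)!$ if $r\ge2$. Hence in every
codimension $r\ge2$ the inequality $\mu\ge(n+1)!\,p_g$ fails for all large $p$.
\end{ThmA}

They conjectured that $\mu\ge\cf\,p_g$ for every ICIS with $n\ge3$, and supported
the conjecture as follows.

\begin{ThmB}
{\rm(1)} $C_{n,1}\ge C_{n,2}\ge\cdots$, and $\cf\to2^n$ as $r\to\infty$.

{\rm(2)} A singular homogeneous ICIS of dimension $n\ge3$, of any multidegree,
satisfies $\mu>\cf\,p_g$.
\end{ThmB}

Part (1) is in \cite{KN1}. So is part (2) for $n=3$, for $r=1$, and in general
with a smaller constant. The full inequality, in non-strict form, is the main
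theorem of the sequel \cite{KN2}.

Only the proofs are offered here as new. Theorem A is proved in
\S\ref{Sec.Counterexample}, together with the exact formulae of \cite{KN1} for
all multidegrees. In \cite{KN1,KN2} these formulae are obtained by transforming
theorems of Greuel--Hamm \cite{GH} and Morales \cite{Morales}, the latter through
residues. We use neither theorem. One exact sequence gives $\mu$ in its final
form, and a reflection of the Hilbert series does the same for $p_g$. The
Stirling number enters as a count of surjections.

Theorem B is proved in \S\ref{Sec.Bound}. It rests on a correlation inequality,
proved in \cite[\S4]{KN2} and generalized in \cite{KN3} by double inductions over
the faces of a simplex. We prove it by a single induction, adding one ball to
P\'olya's urn. Maclaurin's inequality then replaces the telescoping and the case
analysis of \cite[\S3]{KN2}.

\section{Background}\label{Sec.Background}

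From now on $X$ is defined by forms $f_1,\dots,f_r$ of degrees $p_1,\dots,p_r$ in
$z_1,\dots,z_N$. Thus $X$ is the cone over a smooth complete intersection
$Y\subset\PP^{N-1}$. By Bertini's theorem every multidegree occurs. Put
\[
P=\prod_i p_i,\qquad x_i=p_i-1,\qquad s=\sum_i x_i .
\]
Let $K_n$ be the set of $k\in\Z_{\ge0}^r$ with $|k|:=\sum k_i=n$. It has
$\binom{N-1}{n}$ elements, and $\av{\varphi}$ denotes the arithmetic mean of a
function $\varphi$ on it. We write
\[
x^k=\prod_i x_i^{k_i}\quad(0^0=1),\qquad h_n=\sum_{k\in K_n}x^k,\qquad
y_k=\prod_i\frac1{(k_i+1)!}.
\]
Finally, $e_1,\dots,e_r$ is the standard basis of $\Z^r$, and $[t^n]$ extracts
the coefficient of $t^n$.

\subsection{The Milnor number}
Let $\epsilon$ be a small regular value of $f=(f_1,\dots,f_r)$, and let
$F=f^{-1}(\epsilon)\subset\C^N$. The part of $F$ in the unit ball is the Milnor
fiber. It is homotopy equivalent to a bouquet of $n$-spheres \cite{Hamm}, and
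$\mu$ is their number. All fibers of $f$ close to $X$ are transversal to the unit
sphere. By rescaling, $F$ is transversal to every larger sphere, so it retracts
onto the Milnor fiber. Hence
\begin{equation}\label{eq:chi}
\chi(F)=1+(-1)^n\mu .
\end{equation}
We use the Gauss--Bonnet formula in its logarithmic form \cite{Norimatsu}: if $D$
is a smooth divisor in a projective $n$-fold $Z$, with $Z$ smooth, and
$E=\Omega^1_Z(\log D)$, then
\begin{equation}\label{eq:GB}
\int_Z c_n(E)=(-1)^n\chi(Z\setminus D).
\end{equation}
This is the ordinary formula for $Z$ and for $D$, since the residue sequences
give $c(E)(1-[D])=c(\Omega^1_Z)$ and $c(E|_D)=c(\Omega^1_D)$.

\subsection{The singularity (geometric) genus}
For $n\ge2$, by definition, $p_g=\dim H^{n-1}(\tilde X,\cO_{\tilde X})$, where
$\tilde X$ is a resolution. Take for $\tilde X$ the total space of $\cO_Y(-1)$.
Then $p_g=\sum_{d\ge0}\dim H^{n-1}(Y,\cO_Y(d))$. By adjunction
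$\omega_Y=\cO_Y(s-n)$, and $H^0(Y,\cO_Y(m))$ is the graded piece $R_m$ of
$R=\C[z]/(f_1,\dots,f_r)$. So Serre duality gives the well-known formula
\begin{equation}\label{eq:pg}
p_g=\sum_{m\le s-n}\dim R_m .
\end{equation}
For $n=1$ one sets $p_g=\delta$. Here $X$ consists of $P$ lines, so
$2\delta=\mu+P-1$ by \cite{BG}.

\section{The counterexample}\label{Sec.Counterexample}

\begin{Proposition}[{\cite[Proposition 3.1]{KN1}}]\label{Prop.Formulae}
For every multidegree and every $n\ge1$,
\begin{align}
\mu&=P\,\bigl(h_n-h_{n-1}+\cdots+(-1)^nh_0\bigr)-(-1)^n,\label{eq:mu}\\
p_g&=[t^n]\prod_{i=1}^r\frac{(1+t)^{p_i}-1}{t}
=\sum_{k\in K_n}\prod_{i=1}^r\binom{p_i}{k_i+1}.\label{eq:genus}
\end{align}
\end{Proposition}

Chern classes and Hilbert series are the classical tools for such computations.
The work is shortened by the twist and the reflection below.

\begin{proof}
\emph{The Milnor number.} The equations $f_i=\epsilon_iz_0^{p_i}$ define a smooth
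$Z\subset\PP^N$ of degree $P$. It meets $H=\{z_0=0\}$ transversally along $Y$, and
$Z\setminus Y=F$. Put $E=\Omega^1_Z(\log Y)$. The $N$ forms $d(z_j/z_0)$
trivialize $\Omega^1_{\PP^N}(\log H)(1)$. So the logarithmic conormal sequence,
twisted by $\cO(1)$, is
\[
0\to\bigoplus_i\cO_Z(-x_i)\to\cO_Z^{N}\to E(1)\to0 .
\]
With $\eta$ the hyperplane class, we get
$c(E(1))=\prod_i(1-x_i\eta)^{-1}=\sum_jh_j\eta^j$. As $E$ has rank $n$,
\[
\int_Zc_n(E)=\int_Z\sum_{j=0}^nc_j(E(1))(-\eta)^{n-j}=P\sum_{j=0}^n(-1)^{n-j}h_j .
\]
By \eqref{eq:chi} and \eqref{eq:GB} the left side is $\mu+(-1)^n$.

\emph{The genus.} Let $n\ge2$, and let $c$ run over the integer points of the box
$0\le c_i\le x_i$. The Hilbert series of $R$ is
$(1-t)^{-N}\prod_i(1-t^{p_i})=(1-t)^{-n}\sum_ct^{|c|}$. By \eqref{eq:pg} and the
reflection $c\mapsto x-c$ of the box,
\[
p_g=[t^{s-n}]\frac{\sum_ct^{|c|}}{(1-t)^{n+1}}
=\sum_c\binom{s-|c|}{n}=\sum_c\binom{|c|}{n}=[t^n]\sum_c(1+t)^{|c|}.
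\]
The last sum is a product of $r$ geometric sums, which gives \eqref{eq:genus}.
For $n=1$, formula \eqref{eq:mu} gives $\delta=Ps/2$, again in agreement with
\eqref{eq:genus}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If all $p_i=p$, then \eqref{eq:mu} and \eqref{eq:genus} are polynomials in $p$
with leading terms $|K_n|\,p^N$ and $p^N\sum_ky_k$. So
$\mu/p_g=1/\av{y}+O(1/p)$. The multinomial coefficient $N!\,y_k$ counts the maps
from an $N$-element set to $\{1,\dots,r\}$ with fibers of sizes $k_i+1$. Summing
over $K_n$ counts all $r!\stir{N}{r}$ surjections. Hence
\begin{equation}\label{eq:C}
\cf=1/\av{y}.
\end{equation}
Now, much as in \cite[\S2]{KN2}, build $k$ from $0$ one unit at a time. Since
\begin{equation}\label{eq:y}
y_{k+e_l}=y_k/(k_l+2),
\end{equation}
the $j$-th step divides $y$ by at most $j+1$, and by exactly $j+1$ only if all
steps so far were in the same coordinate. Thus $y_k\ge1/(n+1)!$, with equality
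only when $k$ has a single non-zero entry. For $r=1$ this is the only $k$. For
$r,n\ge2$ there are others, so $\av{y}>1/(n+1)!$.
\end{proof}

\begin{Example}\label{Ex.Surfaces}
Let $n=2$, and put $A=\sum_ix_i(x_i-1)$ and $B=\sum_{i<j}x_ix_j$. Then
$\mu+1=P(A+B+1)$ and $p_g=P(A/6+B/4)$, so
\[
\mu-6p_g=P(1-B/2)-1,\qquad \mu-4p_g=P(1+A/3)-1 .
\]
If $X$ is singular, then $\mu>4p_g$, and $\mu>6p_g$ when $r=1$. If $r\ge2$ and all
$p_i\ge2$, then $B\ge2$ unless the multidegree is $(2,2)$. So \emph{every} such
cone, with this one exception, violates Durfee's inequality. For instance,
multidegree $(2,3)$ gives $\mu=29$ and $p_g=5$. With $C_{2,r}=12(r+1)/(3r+1)$,
the same two formulae give the identity of \cite[Proposition 4.2]{KN1}:
\[
C_{2,r}\,p_g-(\mu+1-P)=\frac{P}{3r+1}\Bigl((r-1)s-\sum_{i<j}(p_i-p_j)^2\Bigr).
\]
\end{Example}

\section{The weaker bound}\label{Sec.Bound}

Call $\varphi\colon K_n\to\R$ \emph{Schur-convex} if it is symmetric in
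$k_1,\dots,k_r$ and
\[
\varphi(k+e_i)\ge\varphi(k+e_j)\qquad\text{whenever }k\in K_{n-1}\text{ and }k_i>k_j .
\]
For $k_i=k_j$ the two sides are equal by symmetry.

The next lemma is the inequality of \cite[Theorem 3.1]{KN3}. The operator $T$ in
its proof is one step of P\'olya's urn. Conditioning on one step and applying
Chebyshev's inequality is also the pattern of the usual proof of Harris's
inequality \cite{Harris}.

\begin{Lemma}\label{Lem.Correlation}
Schur-convex functions $\varphi,\psi$ on $K_n$ satisfy
$\av{\varphi\psi}\ge\av{\varphi}\av{\psi}$.
\end{Lemma}

\begin{proof}
We use induction on $n$; the set $K_0$ is a point. For $n\ge1$ and any function
$\varphi$ on $K_n$, define a function on $K_{n-1}$ by
\[
T\varphi(k)=\sum_{l=1}^rw_l\,\varphi(k+e_l),\qquad w_l=\frac{k_l+1}{n+r-1}.
\]
The weights $w_l$ add up to $1$. We check three properties.

(a) \emph{$T$ preserves means.} Each $m\in K_n$ occurs on the left side of
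\begin{equation}\label{eq:urn}
\sum_{k\in K_{n-1}}\sum_l(k_l+1)\,\varphi(k+e_l)=n\sum_{m\in K_n}\varphi(m)
\end{equation}
with total weight $\sum_lm_l=n$, so \eqref{eq:urn} holds. Dividing it by its
special case $\varphi=1$ gives $\av{T\varphi}=\av{\varphi}$.

(b) \emph{$T(\varphi\psi)\ge T\varphi\cdot T\psi$ for Schur-convex $\varphi,\psi$.}
For fixed $k$, both $a_l=\varphi(k+e_l)$ and $b_l=\psi(k+e_l)$ are non-decreasing
functions of $k_l$. The claim is Chebyshev's inequality
$\sum_{l,l'}w_lw_{l'}(a_l-a_{l'})(b_l-b_{l'})\ge0$.

(c) \emph{$T$ preserves Schur-convexity.} Symmetry is clear. Let $m\in K_{n-2}$
with $m_i>m_j$. For each $l$, the $i$-th entry of $m+e_l$ is at least its $j$-th
entry, so
\[
\Delta_l:=\varphi(m+e_l+e_i)-\varphi(m+e_l+e_j)\ge0 .
\]
Since $\varphi(m+2e_i)-\varphi(m+2e_j)=\Delta_i+\Delta_j$, we get
\[
(n+r-1)\bigl(T\varphi(m+e_i)-T\varphi(m+e_j)\bigr)
=\sum_l(m_l+1)\Delta_l+\Delta_i+\Delta_j\ge0 .
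\]

These properties and the induction hypothesis give
\[
\av{\varphi\psi}=\av{T(\varphi\psi)}\ge\av{T\varphi\cdot T\psi}
\ge\av{T\varphi}\av{T\psi}=\av{\varphi}\av{\psi}.\qedhere
\]
\end{proof}

\begin{Corollary}\label{Cor.Main}
For all real $x_1,\dots,x_r\ge0$ one has $\cf\sum_{k\in K_n}y_kx^k\le h_n$.
\end{Corollary}

\begin{proof}
The function $-y$ is Schur-convex by \eqref{eq:y}. So is the mean $\psi(k)$ of
$x^k$ over all permutations of the variables (Muirhead). Indeed, group the
permutations in pairs that differ by exchanging the variables $a,b$ in positions
$i,j$. If $k_i>k_j$, each pair contributes to $\psi(k+e_i)-\psi(k+e_j)$ a
non-negative multiple of $(a-b)(a^{k_i}b^{k_j}-a^{k_j}b^{k_i})\ge0$. As $y$ is
symmetric, the lemma and \eqref{eq:C} give
$\av{y_kx^k}=\av{y\psi}\le\av{y}\av{\psi}=\av{x^k}/\cf$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Corollary \ref{Cor.Main} for $r+1$ variables, at the point $(1,\dots,1,0)$,
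reads $C_{n,r+1}\le\cf$. Next, $0<y_k\le2^{-n}$, with equality for the
$\binom rn$ vectors $k$ with entries $0$ and $1$. Their proportion
$\binom rn/\binom{n+r-1}{n}$ tends to $1$, so $\av{y}\to2^{-n}$.

\smallskip
(2) \textbf{Step 1: a lower bound for $\mu$.} As $X$ is singular, $P\ge2$ and some
$x_i\ge1$. Thus $1=h_0\le h_1\le\cdots$, and the sum $h_{n-2}-h_{n-3}+\cdots$ is
at least $1$ for even $n$ and at least $0$ for odd $n$. So \eqref{eq:mu} gives
$\mu>P(h_n-h_{n-1})$. By \eqref{eq:urn},
\[
nh_n=\sum_{k\in K_{n-1}}x^k\sum_l(k_l+1)x_l\ \ge\ (s+n-1)\,h_{n-1},
\]
because in a non-zero term $x_l\ge1$ whenever $k_l>0$. Therefore
\begin{equation}\label{eq:lower}
\mu>P\,\frac{s-1}{s+n-1}\,h_n\ge0 .
\end{equation}

\textbf{Step 2: an upper bound for $p_g$.} If $s<n$, then $p_g=0$ by
\eqref{eq:pg} and we are done. Let $s\ge n$. Since
$((1+t)^p-1)/t=p\int_0^1(1+ut)^{p-1}du$, formula \eqref{eq:genus} becomes
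\[
p_g=P\int_{[0,1]^r}[t^n]\prod_i(1+u_it)^{x_i}\,du .
\]
The integrand is the $n$-th elementary symmetric function of $s$ non-negative
numbers, namely the $u_i$, each repeated $x_i$ times. Maclaurin's inequality
\cite[Theorem 52]{HLP} says that this function is at most $\binom sn$ times the
$n$-th power of their arithmetic mean. By the multinomial theorem,
$\int(\sum_ix_iu_i)^n\,du=n!\sum_ky_kx^k$. Hence
\begin{equation}\label{eq:upper}
p_g\le P\,\prod_{j=1}^{n-1}\Bigl(1-\frac js\Bigr)\sum_{k\in K_n}y_kx^k .
\end{equation}

\textbf{Step 3: comparison.} Because $n\ge3$, the indices $j=1$ and $j=n-1$ are
distinct, so
\[
\prod_{j=1}^{n-1}\Bigl(1-\frac js\Bigr)
\le\Bigl(1-\frac1s\Bigr)\Bigl(1-\frac{n-1}s\Bigr)
\le\frac{1-1/s}{1+(n-1)/s}=\frac{s-1}{s+n-1}.
\]
Now \eqref{eq:upper}, Corollary \ref{Cor.Main} and \eqref{eq:lower} give
$\cf\,p_g\le P\,\frac{s-1}{s+n-1}\,h_n<\mu$.
\end{proof}

\begin{Remark}
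Let $M=\min_{k\in K_n}\prod_i(k_i+1)!$. By \eqref{eq:y} the minimum is attained
when the $k_i$ differ by at most $1$, and $\cf\ge M\ge2^n$ by \eqref{eq:C}. For
$n=2$ one has $M=6$ if $r=1$, and $M=4$ otherwise. So Theorem B and Example
\ref{Ex.Surfaces} give $\mu>Mp_g$ for every singular homogeneous ICIS with
$n\ge2$. This recovers the last result of \cite{KN1}, Proposition 4.3 there.
\end{Remark}

\end{document}
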